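\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\Db}{\mathrm{D^{b}_{coh}}}
\newcommand{\Lo}{\otimes^{\mathrm L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Superconnections and Fourier--Mukai partners]
{Superconnections, rigidity, and Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact complex manifold has at most countably many
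Fourier--Mukai partners, and more generally that only countably many compact
complex manifolds have a derived category which embeds into its own by a
Fourier--Mukai functor. No algebraicity or K\"ahler assumption is made.
For partners of projective manifolds, this is a theorem of Anel and To\"en.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X,Y$ be compact complex manifolds, and let $p,q$ be the projections of
$X\times Y$ on $X,Y$. We write $\Db(X)$ for the bounded derived category of
$\cO_X$-modules whose cohomology sheaves are coherent. An object
$P\in\Db(X\times Y)$ is the kernel of a Fourier--Mukai functor
\begin{equation}
\Phi_P:\Db(Y)\to\Db(X),\qquad \Phi_P(F)=Rp_*\left(P\Lo q^*F\right).
\end{equation}
If some $\Phi_P$ is an equivalence, $Y$ is called a Fourier--Mukai partner
of $X$. We are concerned with the number of such partners.

Two pairs $(Y,P)$ and $(Y',P')$ will be called \emph{equivalent} if there are
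a biholomorphism $f:Y'\to Y$ and a holomorphic line bundle $L$ on $Y'$ with
\begin{equation}\label{eq:equiv}
P'\simeq(1\times f)^*P\otimes q'^*L,
\end{equation}
where $q'$ is the projection $X\times Y'\to Y'$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact complex manifold. The pairs $(Y,P)$, where $Y$ is a
compact complex manifold and $\Phi_P$ is fully faithful, form at most
countably many equivalence classes. In particular, up to biholomorphism, $X$
has at most countably many Fourier--Mukai partners.
\end{theorem}

One cannot replace `countably many' by `finitely many', nor Fourier--Mukai
functors by arbitrary exact functors. This is explained in Subsection
\ref{subsec:sharp}.

Here is an outline of the proof.

\subsection{Point families}
For $y\in Y$, let $P_y\in\Db(X)$ be the derived restriction of $P$ to
$X\times\{y\}$. When $\Phi_P$ is fully faithful, the $P_y$ have the same Ext
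groups as the structure sheaves of the points of $Y$. Thus they are simple,
they are pairwise non-isomorphic, and
\begin{equation}\label{eq:dim}
\dim\Ext^1(P_y,P_y)=\dim Y.
\end{equation}
We only use these properties, together with the vanishing of the negative Ext
groups. A pair which has them is called a point family.

\subsection{Rigidity and separability}
If $X$ is not algebraic, we cannot parametrize the manifolds $Y$ by Hilbert
schemes, or the kernels by complexes built from an ample line bundle. We
parametrize smooth objects instead.

By a theorem of Block \cite{Block}, $P$ is given by a flat antiholomorphic
superconnection on a smooth graded vector bundle over $X\times Y$. There are
countably many possibilities for this bundle and for the smooth manifold
underlying $Y$. Once they are fixed, the restrictions of the superconnection
to the slices $X\times\{y\}$ define a point of a separable Fr\'echet space.
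The complex structure of $Y$ is not part of this parameter.

We show that two point families with nearby parameters are equivalent. By
\eqref{eq:dim}, a gauge fixing argument, and invariance of domain, every flat
superconnection close to the one which represents $P_y$ represents a unique
$P_{y'}$. A nearby family $(Y',P')$ therefore determines a map $Y'\to Y$.
Flatness over $X\times Y'$ says that the antiholomorphic derivatives of the
family are infinitesimal gauge transformations, and this forces the map to be
holomorphic.

\subsection{Earlier work}
Kawamata \cite{Kawamata} conjectured that a projective manifold has finitely
many Fourier--Mukai partners. This holds for surfaces, by Bridgeland--Maciocia
\cite{BM} and Kawamata, and for abelian varieties, by Orlov \cite{Orlov} and
Favero \cite{Favero}. Lesieutre \cite{Lesieutre} disproved the conjecture in
dimension $3$. What holds for all projective manifolds is countability, which
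was proved by Anel and To\"en \cite{AT}. Their proof combines a rigidity
property with a countable parametrization. We follow this general plan, with
different arguments for both steps.

Anel and To\"en work with smooth and proper dg-algebras. To\"en and Vaqui\'e
\cite{TV} showed that the dg-category of perfect complexes on a compact
complex manifold is described by such an algebra only when the manifold is an
algebraic space. So that method does not reach non-Moishezon manifolds. To our
knowledge, countability was not known for general compact K\"ahler manifolds.

For projective $X$, Rouquier \cite{Rouquier} and Rosay \cite{Rosay} identified
the neutral component of the group of derived autoequivalences. Corollary
\ref{cor:aut} is a set-theoretic counterpart of their results, valid for every
compact complex manifold.

We use the description of $\Db(X)$ by superconnections due to Block
\cite{Block}. We quote it, as well as its compatibility with pull-backs, from
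Bismut--Shen--Wei \cite{BSW}. The gauge fixing in Section \ref{sec:slice} is
the classical method of Kuranishi \cite{Kuranishi}. Deformations of
superconnections were studied by Wei \cite{Wei}. We give a complete proof of
the statement we need.

\subsection{The organization of the paper}
Section \ref{sec:scn} collects the facts on superconnections that we quote.
Section \ref{sec:slice} constructs a holomorphic map which detects local gauge
equivalence. Section \ref{sec:point} proves a local universal property of
point families. Section \ref{sec:count} contains the rigidity theorem and the
proof of Theorem \ref{thm:main}.

Throughout, compact manifolds are connected, and $[\,,\,]$ denotes the
supercommutator.

\section{Antiholomorphic superconnections}\label{sec:scn}

This Section fixes our notation. Subsection \ref{subsec:block} states the
results of Block, and Subsection \ref{subsec:prod} describes a superconnection
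on a product.

\subsection{Superconnections and the derived category}\label{subsec:block}
Let $Z$ be a compact complex manifold, and let $D=\bigoplus D^j$ be a
$\Z$-graded smooth complex vector bundle of finite total rank on $Z$. We grade
$\Omega^{0,\bullet}(Z,D)$ by the total degree. A \emph{flat superconnection}
on $D$ is a $\C$-linear operator $A$ of degree $1$ on this space such that
\begin{equation}
A(\alpha s)=(\overline\partial\alpha)s+(-1)^{\deg\alpha}\alpha As,
\qquad A^2=0,
\end{equation}
for $\alpha\in\Omega^{0,\bullet}(Z)$, $s\in\Omega^{0,\bullet}(Z,D)$.
It acts on local sections, and defines a complex of $\cO_Z$-modules, which we
denote by $\mathscr E(A)$.

Put
\begin{equation}
\g^i(D)=\bigoplus_{k+l=i}\Omega^{0,k}(Z,\End^lD).
\end{equation}
Then $\g(D)$ is a graded algebra acting on $\Omega^{0,\bullet}(Z,D)$, and
$[A,\cdot]$ is a differential on $\g(D)$. If $\nabla$ is a connection on $D$
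which preserves the grading, and if $\nabla''$ is its $(0,1)$ part, then
$A-\nabla''\in\g^1(D)$.

An invertible element $g\in\g^0(D)$ is called a gauge transformation. It
induces an isomorphism of $\mathscr E(g^{-1}Ag)$ with $\mathscr E(A)$.

\begin{theorem}\label{thm:block}
The complexes $\mathscr E(A)$ lie in $\Db(Z)$. Moreover:
\begin{enumerate}
\item Every object of $\Db(Z)$ is isomorphic to $\mathscr E(A)$ for some $D$
and some flat superconnection $A$ on $D$.
\item For $i\in\Z$,
\[
\Ext^i(\mathscr E(A),\mathscr E(A))\simeq H^i(\g(D),[A,\cdot]).
\]
\item Let $\iota:Z'\to Z$ be a holomorphic map of compact complex manifolds.
If $A=\nabla''+B$, then $(\iota^*\nabla)''+\iota^*B$ is a flat
superconnection on $\iota^*D$, and it represents $L\iota^*\mathscr E(A)$.
\end{enumerate}
\end{theorem}

Coherence and the first two statements are in \cite[Theorem 4.3, Lemmas 4.5
and 4.6]{Block}; see also \cite[Theorems 6.7 and 6.9]{BSW}. The third
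statement is \cite[Proposition 6.10]{BSW}.

\subsection{Superconnections on a product}\label{subsec:prod}
Let $\mathbf A$ be a flat superconnection on a graded bundle $\mathbf D$ over
$X\times Y$, which represents $P$. Let $A_y$ be its pull-back to
$X\times\{y\}$. By Theorem \ref{thm:block}, $\mathscr E(A_y)\simeq P_y$.

Let $V\subset Y$ be an open set, and assume that we are given a smooth graded
isomorphism
\begin{equation}\label{eq:triv}
\mathbf D|_{X\times V}\simeq p^*D,
\end{equation}
with $D$ a graded bundle on $X$. If $V$ is a ball, such an isomorphism is
obtained by radial parallel transport. The $A_y$, $y\in V$, are then flat
superconnections on $D$ which depend smoothly on $y$.

\begin{proposition}\label{prop:dbar}
If $y^1,\ldots,y^m$ are local holomorphic coordinates on $V$, there are
$c_a(y)\in\g^0(D)$ such that
\begin{equation}\label{eq:dbar}
\frac{\partial A_y}{\partial\overline y^a}=[A_y,c_a(y)],\qquad 1\le a\le m.
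\end{equation}
\end{proposition}

\begin{proof}
Modulo terms which contain at least two factors $d\overline y^a$, we can
write
\[
\mathbf A=A_y+\sum_a d\overline y^a
\left(\frac{\partial}{\partial\overline y^a}+c_a(y)\right).
\]
Since $\mathbf A$ has degree $1$, the $c_a(y)$ have degree $0$. The part of
$\mathbf A^2$ which is linear in the $d\overline y^a$ is
\[
\sum_a d\overline y^a
\left[\frac{\partial}{\partial\overline y^a}+c_a(y),A_y\right].
\]
Its vanishing is \eqref{eq:dbar}.
\end{proof}

\section{Gauge fixing}\label{sec:slice}

We now study the flat superconnections on $X$ which are close to a given one.
Subsection \ref{subsec:hodge} sets up the Hodge theory, and Subsection
\ref{subsec:theta} constructs the map $\Theta$.

\subsection{Hodge theory}\label{subsec:hodge}
Let $A$ be a flat superconnection on a graded bundle $D$ over $X$. Set
\[
\g=\g(D),\qquad \delta=[A,\cdot].
\]
The operators $\delta$ and $\overline\partial$ have the same principal symbol,
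so that $(\g,\delta)$ is an elliptic complex. We choose Hermitian metrics on
$TX$ and on the $D^j$. Let $\delta^*$ be the formal adjoint of $\delta$, and
let $\square=\delta\delta^*+\delta^*\delta$. Let $\mathcal H^i$ be the kernel
of $\square$ in $\g^i$, let $\pi$ be the orthogonal projection on
$\mathcal H$, and let $G$ be the Green operator. Then $G$ commutes with
$\delta,\delta^*$, and
\begin{equation}\label{eq:hodge}
1=\pi+\delta G\delta^*+\delta^*G\delta.
\end{equation}
By Theorem \ref{thm:block},
\begin{equation}\label{eq:ext}
\mathcal H^1\simeq\Ext^1(\mathscr E(A),\mathscr E(A)).
\end{equation}

Let $\g_t$ be the completion of $\g$ for the Sobolev norm $\|\ \|_t$ of order
$t$. We fix an integer $s>\dim_\C X+2$. Then $\g_s$ and $\g_{s+1}$ are Banach
algebras, whose elements are of class $C^2$ and $C^3$ respectively.

Let $N_t\subset\g^0_t$ be the image of the bounded projector
$\delta^*G\delta$. The operator $\delta^*$ vanishes on $N_t$, and it maps
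$\g^1_s$ into $N_{s-1}$. Also
\begin{equation}\label{eq:iso}
\delta^*\delta:N_{s+1}\to N_{s-1}
\end{equation}
is an isomorphism, with inverse $G$.

\subsection{The map $\Theta$}\label{subsec:theta}
We say that $b\in\g^1_s$ is \emph{flat} if it is smooth and if $(A+b)^2=0$,
that is, $\delta b+b^2=0$.

\begin{proposition}\label{prop:theta}
There are an open neighborhood $\mathcal U$ of $0$ in $\g^1_s$ and a
holomorphic map $\Theta:\mathcal U\to\mathcal H^1$ with the following
property. If $b,b'\in\mathcal U$ are flat and if $\Theta(b)=\Theta(b')$, then
$A+b$ and $A+b'$ are conjugate by a smooth gauge transformation.
\end{proposition}

\begin{proof}
For $b\in\g^1_s$ and for small $u\in N_{s+1}$, put
\begin{equation}
\gamma(u,b)=(1+u)^{-1}\delta u+(1+u)^{-1}b(1+u)\in\g^1_s,
\end{equation}
so that
\begin{equation}\label{eq:conj}
A+\gamma(u,b)=(1+u)^{-1}(A+b)(1+u).
\end{equation}
The map $(u,b)\mapsto\delta^*\gamma(u,b)\in N_{s-1}$ is holomorphic and
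vanishes at the origin, where its derivative in $u$ is \eqref{eq:iso}. The
implicit function theorem gives a holomorphic map $b\mapsto u(b)$, defined on
a neighborhood $\mathcal U$ of $0$, with $u(0)=0$, such that
$e(b)=\gamma(u(b),b)$ satisfies
\begin{equation}\label{eq:gauge}
\delta^*e(b)=0.
\end{equation}
We define
\begin{equation}
\Theta(b)=\pi e(b).
\end{equation}

Since $\delta^*u=0$, equation \eqref{eq:gauge} for $u=u(b)$ takes the form
\begin{equation}\label{eq:ell}
\square u+\delta^*\Big(\big((1+u)^{-1}-1\big)\delta u
+(1+u)^{-1}b(1+u)\Big)=0.
\end{equation}
This is a quasilinear system of order $2$. Its principal symbol differs from
that of $\square$ by a term which tends to $0$ with $\sup|u|$. After shrinking
$\mathcal U$, it is therefore elliptic along $u(b)$ for every
$b\in\mathcal U$. If $b$ is smooth, the coefficients of \eqref{eq:ell} are
smooth, and its $C^3$ solution $u(b)$ is smooth by elliptic regularity.

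Assume that $b,b'$ are flat, and put $e=e(b)$, $e'=e(b')$. By
\eqref{eq:conj}, $e$ and $e'$ are flat. From \eqref{eq:hodge} and
\eqref{eq:gauge}, we get
\[
e=\Theta(b)-\delta^*G(e^2),\qquad e'=\Theta(b')-\delta^*G(e'^2).
\]
If $\Theta(b)=\Theta(b')$, it follows that
\begin{equation}
\|e-e'\|_s\le C\left(\|e\|_s+\|e'\|_s\right)\|e-e'\|_s,
\end{equation}
with $C$ independent of $b,b'$. Since $e(0)=0$, we may shrink $\mathcal U$ so
that $C\|e(b)\|_s<1/2$ on $\mathcal U$. Then $e=e'$, and both $A+b$ and $A+b'$
are smoothly conjugate to $A+e$.
\end{proof}

For an arbitrary $A$, the map $\Theta$ need not be gauge invariant. We will
see that it is when $A$ belongs to a point family.

\section{Point families}\label{sec:point}

In Subsection \ref{subsec:def}, we define point families. In Subsection
\ref{subsec:univ}, we prove that they contain all the small deformations of
their members. In Subsection \ref{subsec:line}, we recover such a family from
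its members.

\subsection{The definition}\label{subsec:def}

\begin{definition}\label{def:point}
Let $Y$ be a compact complex manifold, and let $P\in\Db(X\times Y)$. The pair
$(Y,P)$ is a \emph{point family} on $X$ if:
\begin{enumerate}
\item for $y\ne y'$, the objects $P_y$ and $P_{y'}$ are not isomorphic;
\item for every $y$, $\dim\Ext^1(P_y,P_y)=\dim Y$;
\item for every $y$, $\Hom(P_y,P_y)=\C$, and $\Ext^i(P_y,P_y)=0$ for $i<0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:ff}
If $\Phi_P$ is fully faithful, then $(Y,P)$ is a point family.
\end{proposition}

\begin{proof}
Let $\C_y$ be the structure sheaf of the point $y$. Since $q$ is flat, the
projection formula gives $\Phi_P(\C_y)\simeq P_y$. Hence
\[
\Ext^i(P_y,P_{y'})\simeq\Ext^i(\C_y,\C_{y'}).
\]
The right-hand side is $0$ if $y\ne y'$. By the Koszul resolution, it is
$\Lambda^iT_yY$ if $y=y'$.
\end{proof}

\subsection{A local universal property}\label{subsec:univ}
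Let $(Y,P)$ be a point family, with $P$ represented by
$(\mathbf D,\mathbf A)$. We fix $y_0\in Y$, and an isomorphism
\eqref{eq:triv} over an open neighborhood $V$ of $y_0$. We apply Section
\ref{sec:slice} to $A=A_{y_0}$. Write
\begin{equation}
A_y=A+b(y).
\end{equation}
The map $b:V\to\g^1_s$ is smooth, and $b(y_0)=0$. We shrink $V$ so that
$b(V)\subset\mathcal U$.

\begin{theorem}\label{thm:univ}
There are an open set $\mathcal W\subset\g^1_s$ containing $b(V)$ and a
holomorphic map $F:\mathcal W\to V$ such that for every flat
$b\in\mathcal W$,
\begin{equation}\label{eq:class}
\mathscr E(A+b)\simeq P_{F(b)}\quad\text{in }\Db(X),
\end{equation}
and
\begin{equation}\label{eq:inv}
dF_b\big([A+b,c]\big)=0\quad\text{for every }c\in\g^0.
\end{equation}
\end{theorem}

\begin{proof}
Consider the smooth map $\theta=\Theta\circ b:V\to\mathcal H^1$. If
$\theta(y)=\theta(y')$, then $P_y\simeq P_{y'}$ by Proposition
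\ref{prop:theta}, and so $y=y'$. By \eqref{eq:ext} and Definition
\ref{def:point}, $V$ and $\mathcal H^1$ have the same dimension. By invariance
of domain, $\theta$ is a homeomorphism onto an open subset of $\mathcal H^1$.
Put
\begin{equation}
\mathcal W=\Theta^{-1}(\theta(V)),\qquad F=\theta^{-1}\circ\Theta.
\end{equation}
Then $\mathcal W$ is open and contains $b(V)$. If $b\in\mathcal W$ is flat
and $y=F(b)$, then $\Theta(b)=\Theta(b(y))$. Proposition \ref{prop:theta}
gives \eqref{eq:class}.

The $P_y$ being pairwise non-isomorphic, \eqref{eq:class} shows that for flat
$b\in\mathcal W$, the point $F(b)$ depends only on the isomorphism class of
$\mathscr E(A+b)$. So does $\Theta(b)=\theta(F(b))$. For $c\in\g^0$ and for
small $t\in\C$, define $b_t$ by
\[
A+b_t=(1+tc)^{-1}(A+b)(1+tc).
\]
Then $b_t$ is flat and lies in $\mathcal W$, so that
$\Theta(b_t)=\Theta(b)$. Differentiating at $t=0$, we obtain
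\begin{equation}\label{eq:invtheta}
d\Theta_b\big([A+b,c]\big)=0.
\end{equation}

Since $\Theta$ is holomorphic, Proposition \ref{prop:dbar} and
\eqref{eq:invtheta} give
\[
\frac{\partial\theta}{\partial\overline y^a}
=d\Theta_{b(y)}\left(\frac{\partial A_y}{\partial\overline y^a}\right)=0.
\]
Thus $\theta$ is an injective holomorphic map between manifolds of the same
dimension, and so it is biholomorphic onto its image. Therefore $F$ is
holomorphic, and \eqref{eq:inv} follows from \eqref{eq:invtheta}.
\end{proof}

\subsection{Families with the same members}\label{subsec:line}
The following seesaw argument is standard.

\begin{proposition}\label{prop:line}
Let $(Y,P)$ be a point family, and let $Q\in\Db(X\times Y)$ be such that
$Q_y\simeq P_y$ for every $y\in Y$. There is a holomorphic line bundle $L$ on
$Y$ such that $P\simeq Q\otimes q^*L$.
\end{proposition}

\begin{proof}
On a complex manifold, bounded complexes with coherent cohomology are perfect.
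Let $Q^\vee$ be the derived dual of $Q$. By Grauert's direct image theorem,
\[
R=Rq_*\left(Q^\vee\Lo P\right)
\]
is a perfect complex on $Y$. Since $\C_y$ is perfect, the projection formula
gives
\begin{equation}\label{eq:base}
H^i\left(R\Lo\C_y\right)\simeq\Ext^i(Q_y,P_y).
\end{equation}
This space vanishes for $i<0$, and has dimension $1$ for $i=0$.

Near a given point, represent $R$ by a finite complex of free modules whose
differentials vanish at that point. By \eqref{eq:base}, this complex has the
form
\[
0\to R^0\to R^1\to\cdots,
\]
with $R^0$ of rank $1$. Using \eqref{eq:base} at the neighboring points, we
see that the map $R^0\to R^1$ vanishes at each of them, and so it is zero.
Hence $R$ has no cohomology in negative degrees, its cohomology sheaf $L$ in
degree $0$ is a line bundle, and the canonical morphism $L\to R$ identifies
the fiber $L_y$ with $\Hom(Q_y,P_y)$.

By adjunction, we get a morphism $\phi:Q\otimes q^*L\to P$, whose derived
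restriction to each $X\times\{y\}$ is nonzero. The line $\Hom(Q_y,P_y)$ is
spanned by an isomorphism, so this restriction is an isomorphism. All the
derived fibers of the cone of $\phi$ vanish. By Nakayama's lemma, the cone
is $0$.
\end{proof}

\section{Rigidity and countability}\label{sec:count}

Subsection \ref{subsec:param} introduces our parameter space, and Subsection
\ref{subsec:rigid} proves that point families are rigid. Theorem
\ref{thm:main} is proved in Subsection \ref{subsec:proof}. Its limits are
discussed in Subsection \ref{subsec:sharp}.

\subsection{The parameter space}\label{subsec:param}
Let $M$ be a compact smooth manifold, and let $\mathbf D$ be a smooth graded
complex vector bundle of finite total rank on $X\times M$. A \emph{point family
of type} $(M,\mathbf D)$ consists of a complex structure on $M$, which makes
it a complex manifold $Y$, and of a flat superconnection $\mathbf A$ on
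$\mathbf D$ over $X\times Y$, such that $(Y,\mathscr E(\mathbf A))$ is a point
family.

Put
\begin{equation}
\mathscr B=C^\infty\Big(X\times M,\
\bigoplus_{k}p^*\Lambda^k\big(\overline{T^*X}\big)\otimes
\End^{1-k}\mathbf D\Big).
\end{equation}
With the $C^\infty$ topology, $\mathscr B$ is a separable Fr\'echet space.

We fix a connection on $\mathbf D$ which preserves the grading. Let
$\nabla''_y$ be the $(0,1)$ part of its restriction to $X\times\{y\}$. Neither
$\mathscr B$ nor $\nabla''_y$ involves a complex structure on $M$. The
\emph{parameter} of a point family of type $(M,\mathbf D)$ is the element
$B\in\mathscr B$ such that
\begin{equation}\label{eq:param}
A_y=\nabla''_y+B|_{X\times\{y\}},\qquad y\in M.
\end{equation}

\subsection{The rigidity theorem}\label{subsec:rigid}

\begin{theorem}\label{thm:rigid}
Let $(Y,\mathbf A)$ be a point family of type $(M,\mathbf D)$, with parameter
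$B$. There is an open neighborhood $\mathscr N$ of $B$ in $\mathscr B$ such
that, if $(Y',\mathbf A')$ is a point family of type $(M,\mathbf D)$ whose
parameter lies in $\mathscr N$, then $(Y',\mathscr E(\mathbf A'))$ is
equivalent to $(Y,\mathscr E(\mathbf A))$.
\end{theorem}

\begin{proof}
Put $P=\mathscr E(\mathbf A)$. We apply Theorem \ref{thm:univ} near every point
of $Y$. By compactness, we obtain finitely many points $y_j$, open sets $V_j$
equipped with isomorphisms \eqref{eq:triv}, holomorphic maps
$F_j:\mathcal W_j\to V_j$, and compact sets $K_j\subset V_j$ whose interiors
cover $M$.

For $B'\in\mathscr B$ and $y\in V_j$, we use the isomorphism over $V_j$ to
define
\begin{equation}
b'_j(y)=\nabla''_y+B'|_{X\times\{y\}}-A_{y_j}.
\end{equation}
The map which sends $B'$ to $b'_j|_{K_j}$ is continuous from $\mathscr B$ to
the Banach space of continuous maps of $K_j$ into the corresponding space
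$\g^1_s$. Therefore
\begin{equation}
\mathscr N=\left\{B'\in\mathscr B:\
b'_j(K_j)\subset\mathcal W_j\text{ for every }j\right\}
\end{equation}
is open. By \eqref{eq:param}, it contains $B$.

Let $(Y',\mathbf A')$ have parameter $B'\in\mathscr N$, and put
$P'=\mathscr E(\mathbf A')$. For $y\in K_j$, we have
$A'_y=A_{y_j}+b'_j(y)$, so that $b'_j(y)$ is a flat element of
$\mathcal W_j$. By \eqref{eq:class},
\[
P'_y\simeq P_{F_j(b'_j(y))}.
\]
The members of $P$ are pairwise non-isomorphic. Hence the maps
$F_j\circ b'_j$ agree on the intersections of the $K_j$, and they define a map
$f:Y'\to Y$ such that
\begin{equation}\label{eq:f}
P'_y\simeq P_{f(y)},\qquad y\in Y'.
\end{equation}

Let $y^1,\ldots,y^m$ be local coordinates in the interior of $K_j$ which are
holomorphic for the complex structure of $Y'$. Proposition \ref{prop:dbar}
holds for any smooth isomorphism \eqref{eq:triv}, and so it applies to
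$\mathbf A'$ and to the isomorphism chosen over $V_j$. Combining it with
\eqref{eq:inv}, we find that
\begin{equation}
\frac{\partial f}{\partial\overline y^a}
=(dF_j)_{b'_j(y)}\big([A'_y,c'_a(y)]\big)=0,
\end{equation}
where $f$ is written in holomorphic coordinates on $Y$. So $f$ is holomorphic.

The members of $P'$ are also pairwise non-isomorphic. By \eqref{eq:f}, $f$ is
injective. Since $Y'$ and $Y$ have the same dimension, $f$ is biholomorphic
onto an open subset of $Y$. This subset is compact and $Y$ is connected, so
that $f$ is a biholomorphism.

By \eqref{eq:f}, Proposition \ref{prop:line} applies to $(Y',P')$ and to
$Q=(1\times f)^*P$. It gives \eqref{eq:equiv}.
\end{proof}

\subsection{A proof of Theorem \ref{thm:main}}\label{subsec:proof}

\begin{theorem}\label{thm:count}
On a compact complex manifold $X$, the point families form at most countably
many equivalence classes.
\end{theorem}

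\begin{proof}
There are countably many diffeomorphism classes of compact smooth manifolds
$M$. For each $M$, there are countably many isomorphism classes of graded
bundles $\mathbf D$ on $X\times M$, because there are countably many homotopy
classes of maps from $X\times M$ into each Grassmannian. By Theorem
\ref{thm:block}, every point family is equivalent to a point family of one of
these countably many types. It is therefore enough to treat a fixed type
$(M,\mathbf D)$.

We fix a countable basis of the topology of $\mathscr B$. In each equivalence
class which contains a family of this type, we choose one such family. Let $B$
be its parameter, and let $\mathscr N$ be given by Theorem \ref{thm:rigid}. We
attach to the class a basic open set $U$ with $B\in U\subset\mathscr N$.

If two classes receive the same $U$, the parameter chosen for the second one
lies in the neighborhood $\mathscr N$ chosen for the first one. By Theorem
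\ref{thm:rigid}, the two classes coincide. We have thus constructed an
injection of the set of classes into a countable set.
\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:ff} and Theorem
\ref{thm:count}.

Let $\Aut^0(X)$ be the neutral component of the automorphism group of $X$, and
let $\Pic^0(X)$ be the kernel of $c_1:\Pic(X)\to H^2(X,\Z)$. The group
$\Aut(X)\ltimes\Pic(X)$ acts on the isomorphism classes of kernels on
$X\times X$, as in \eqref{eq:equiv}.

\begin{cor}\label{cor:aut}
Let $X$ be a compact complex manifold.
\begin{enumerate}
\item At most countably many subcategories of $\Db(X)$ are essential images
of fully faithful Fourier--Mukai functors from compact complex manifolds.
\item The kernels of the Fourier--Mukai autoequivalences of $\Db(X)$ form
countably many orbits under $\Aut^0(X)\ltimes\Pic^0(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
Equivalent pairs define functors with the same essential image, which gives
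the first statement. By Theorem \ref{thm:main}, the kernels of
autoequivalences form countably many orbits under $\Aut(X)\ltimes\Pic(X)$. By
the theorem of Bochner and Montgomery, $\Aut(X)$ is a Lie group for the
topology of uniform convergence. This topology has a countable basis, so that
$\Aut(X)/\Aut^0(X)$ is countable. Also $\Pic(X)/\Pic^0(X)$ embeds in
$H^2(X,\Z)$. This gives the second statement.
\end{proof}

\subsection{Sharpness}\label{subsec:sharp}
The results quoted here are not used in our proofs.

\begin{remark}
Lesieutre \cite{Lesieutre} constructed infinitely many pairwise non-isomorphic
blow-ups of $\mathbf P^3$ at $8$ points with equivalent derived categories.
So the set of partners in Theorem \ref{thm:main} can be infinite.
\end{remark}

\begin{remark}
Verbitsky \cite{Verbitsky} showed that the category of coherent sheaves on a
general K3 surface, which is not algebraic, does not depend on the complex
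structure. For a surface, this category determines $\Db$, by Bondal and Van
den Bergh \cite{BvdB}. Uncountably many non-isomorphic compact complex
manifolds can therefore have abstractly equivalent derived categories. Outside
the projective case, the existence of a kernel cannot be dropped from Theorem
\ref{thm:main}.
\end{remark}

\end{document}
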